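\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\te}{\tau_\epsilon}
\newcommand{\ov}{\overline}
\newcommand{\val}[1]{\llbracket #1\rrbracket}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sahlqvist via Translation, without Adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
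Conradie, Palmigiano and Zhao used G\"odel-McKinsey-Tarski translations to transfer the
classical theorem on inductive inequalities to non-classical logics. They obtained
correspondence for all normal distributive lattice expansions, and canonicity for normal
expansions of bi-Heyting algebras. Their proof of canonicity constructs an embedding with two
adjoints into a Boolean algebra, and lifts both adjunctions to the canonical extensions.

We give a short proof of both transfers in which these adjoints are not needed. We represent
the given algebra on a frame, replace the order of the frame by preorders with finitely many
up-sets, and take a reduced product. The argument makes no use of the bi-Heyting operations.
It therefore transfers canonicity to all inductive inequalities over arbitrary normal
distributive lattice expansions, a case which those authors left open.
\end{abstract}

\maketitle

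\section{Introduction}

Sahlqvist's theorem \cite{Sa75} says that modal axioms of a certain shape have first-order
correspondents and are canonical. Goranko and Vakarelov \cite{GoVa06} extended it to the
\emph{inductive} formulas. Both classes have counterparts in the languages of normal
distributive lattice expansions (DLEs), for which correspondence and canonicity are also known
\cite{GeNaVe05,CoPa12,CoPa19}.

One would like to deduce these non-classical results from the classical one, by means of a
G\"odel-McKinsey-Tarski (GMT) translation. The main results of Conradie, Palmigiano and Zhao
\cite[Sections 6 and 7.1]{CPZ19} are that
\begin{enumerate}
\item the classical correspondence theorem transfers to inductive inequalities in every
DLE-signature;
\item the classical canonicity theorem transfers to inductive inequalities over normal
bi-Heyting algebra expansions (bHAEs).
\end{enumerate}
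The harder part is (2). Its proof in \cite{CPZ19} uses a relational bi-Esakia duality to embed
a bHAE into a Boolean algebra with operators, in such a way that the embedding has both
adjoints. These adjoints interpret the two modalities added by the translation. The
adjunctions, and the identities linking them with the other operations, are then lifted to the
canonical extensions.

In the present paper we prove (1) and (2) by a more elementary argument. It starts from the
observation that the two added modalities have two separate tasks. For the translation to
\emph{preserve} validity, it is enough that they take their values in the given algebra
$\bbA$. For it to \emph{reflect} validity, it is enough that they fix the elements of $\bbA$.
Asking for both properties at once forces $\bbA$ to be bi-Heyting. It is easy, however, to
obtain the first property while fixing any \emph{finite} set of elements. A reduced product
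over all finite sets then fixes every element, and the translated inequality remains valid
because it is an equation. Finally, only the second property has to be lifted to the canonical
extensions, and this amounts to lifting a homomorphism.

Thus the bi-Esakia duality, the adjoints and their extensions all drop out of the proof, and
the bi-Heyting hypothesis drops out of the theorem: we obtain (2) for \emph{all} DLEs. Besides
the classical theorem, which is the premise of the transfer, we use only the basic facts on
canonical extensions listed in Section~\ref{ssec:canext}. No non-classical Sahlqvist theorem
and no lemma of \cite{CPZ19} is assumed.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:gmt} discusses earlier work
and introduces the translation. Correspondence and canonicity are transferred in
Sections~\ref{sec:corr} and~\ref{sec:can} respectively, and Section~\ref{sec:concl} contains
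closing remarks.

\section{Preliminaries on normal DLEs}\label{sec:prelim}

The setting is that of \cite{CPZ19}. Lattices are bounded, homomorphisms preserve the bounds,
and finite joins and meets include the empty ones.

\subsection{Languages, algebras and frames}

An \emph{order-type} is a tuple $\eta\in\{1,\partial\}^n$. For a poset $P$, let $P^1:=P$, let
$P^\partial$ be its order dual, and let $P^\eta:=\prod_i P^{\eta_i}$. For a tuple $\ov b$ of
Boolean elements or formulas, $\ov b^{\,\eta}$ is obtained by negating the entries $b_i$ with
$\eta_i=\partial$.

Fix a language $\cL$ built from variables using $\bot,\top,\wedge,\vee$ and two disjoint sets
$\cF,\cG$ of connectives. Each $h\in\cF\cup\cG$ has an order-type $\epsilon_h$ whose length is
its arity. A (normal) \emph{DLE} is a distributive lattice $\bbA$ with operations
$f\colon\bbA^{\epsilon_f}\to\bbA$ for $f\in\cF$, preserving finite joins in each coordinate,
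and $g\colon\bbA^{\epsilon_g}\to\bbA$ for $g\in\cG$, preserving finite meets in each
coordinate. A \emph{bHAE} is a DLE which has Heyting implication among its $\cG$-operations and
co-implication among its $\cF$-operations, both with order-type $(\partial,1)$.

The classical language $\cL^\circ$ has the Boolean connectives, two unary connectives
$\Diamond$ and $\Box$, and a connective $h^\circ$ of the same arity as $h$ for each
$h\in\cF\cup\cG$. A \emph{Boolean algebra expansion} (BAE) is a Boolean algebra with operations
$\Diamond,f^\circ$ preserving finite joins in each coordinate and operations $\Box,g^\circ$
preserving finite meets in each coordinate. The BAEs form a variety.

An \emph{$\cL^\circ$-frame} $\mathbb K$ is a nonempty set $W$ with relations
$R_\Diamond,R_\Box,R_f,R_g$ of the appropriate arities. Its \emph{complex algebra}
$\mathbb K^+$ is the BAE on $\mathcal P(W)$ given by
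\begin{align*}
f^\circ(\ov X)&:=\{w\mid \exists\ov v\,(R_f(w,\ov v)\text{ and } v_i\in X_i
   \text{ for all } i)\},\\
g^\circ(\ov X)&:=\{w\mid \forall\ov v\,(R_g(w,\ov v)\text{ implies } v_i\in X_i
   \text{ for some } i)\},
\end{align*}
with $\Diamond$ and $\Box$ defined by the unary cases of these two clauses.

An \emph{$\cL$-frame} $\bbF$ is a nonempty poset $(W,\leq)$ with an up-set $R_f$ of
$W\times(W^{\epsilon_f})^\partial$ for each $f\in\cF$ and a down-set $R_g$ of
$W\times(W^{\epsilon_g})^\partial$ for each $g\in\cG$. Its complex algebra $\bbF^+$ is the DLE
of up-sets of $W$, with $h(\ov X):=h^\circ(\ov X^{\,\epsilon_h})$ for $h\in\cF\cup\cG$. In both
languages, validity on a frame means validity in its complex algebra. A \emph{first-order
correspondent} of an inequality is a first-order sentence true in exactly the frames which
validate it.

\subsection{Canonical extensions}\label{ssec:canext}

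The \emph{canonical extension} of a distributive lattice $L$ is a complete lattice $L^\delta$
containing $L$ as a dense and compact sublattice. Here meets of elements of $L$ are called
\emph{closed}, and joins of elements of $L$ are called \emph{open}. \emph{Denseness} says that
each element is a join of closed elements and a meet of open ones. \emph{Compactness} says that
if $\bigwedge S\leq\bigvee T$ with $S,T\subseteq L$, then the same holds for some finite subsets
of $S$ and $T$. The construction commutes with finite products and order duals, and sends
Boolean algebras to Boolean algebras.

For a monotone map $s\colon L\to M$, one sets
\[
s^\sigma(k):=\bigwedge\{s(a)\mid k\leq a\in L\}\ \text{ for closed } k,\qquad
s^\sigma(u):=\bigvee\{s^\sigma(k)\mid k\leq u,\ k\text{ closed}\},
\]
and defines $s^\pi$ dually. The canonical extension of a DLE carries the operations $f^\sigma$
and $g^\pi$. That of a BAE carries the $\sigma$-extensions of $\Diamond,f^\circ$ and the
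$\pi$-extensions of $\Box,g^\circ$. An inequality is \emph{canonical} if its validity always
passes from an algebra to its canonical extension. We use three standard facts
\cite{GeJo94,GeHa01,Go89,So00}.
\begin{itemize}
\item[(E1)] Every DLE $\bbA$ is a subalgebra of $\bbA^\delta$. If $\bbA$ is nontrivial, then
$\bbA^\delta\cong\bbF^+$ for some $\cL$-frame $\bbF$.
\item[(E2)] If $s$ preserves finite joins in each coordinate, then $s^\sigma$ preserves
arbitrary joins in each coordinate. Dually for meets and $s^\pi$.
\item[(E3)] Every embedding $e\colon L\to M$ of distributive lattices extends to an embedding
$e^\delta\colon L^\delta\to M^\delta$ which preserves arbitrary joins and meets.
\end{itemize}

\subsection{Inductive inequalities}

The \emph{signed trees} of $\phi\leq\psi$ are the generation trees of $\phi$ and $\psi$, with
roots signed $+$ and $-$ respectively. A child has the sign of its parent, except that the sign
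is reversed at the $i$th child of $h$ when $\epsilon_h(i)=\partial$. Inner nodes are classified
as follows; the SRA and SRR nodes together are the \emph{PIA nodes}.
\begin{center}
\begin{tabular}{l|l}
Skeleton & $\pm\wedge$, \ $\pm\vee$, \ $+f$, \ $-g$\\
SRA & $+\wedge$, \ $-\vee$, \ and $+g$, $-f$ of arity $1$\\
SRR & $+\vee$, \ $-\wedge$, \ and $+g$, $-f$ of arity at least $2$
\end{tabular}
\end{center}

\begin{definition}\label{def:ind}
Let $\epsilon$ assign $1$ or $\partial$ to each variable, and let $<_\Omega$ be a strict partial
order on the variables. The \emph{critical} leaves are the leaves $+p$ with $\epsilon(p)=1$ and
$-p$ with $\epsilon(p)=\partial$. An inequality is \emph{$(\Omega,\epsilon)$-inductive} if, for
each critical leaf $\pm p$ of its signed trees, the inner nodes on the branch from this leaf to
the root form a segment $P_1$ followed by a segment $P_2$, either possibly empty, such that:
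\begin{enumerate}
\item $P_1$ consists of PIA nodes and $P_2$ of Skeleton nodes;
\item at each SRR node of $P_1$, the subtrees rooted at the children off the branch contain no
critical leaves, and contain only variables $q<_\Omega p$.
\end{enumerate}
It is \emph{inductive} if this holds for some $\Omega$ and $\epsilon$.
\end{definition}

The definition also applies to $\cL^\circ$. There $\Diamond,f^\circ$ count as
$\cF$-connectives and $\Box,g^\circ$ as $\cG$-connectives, all with order-type $1$ in every
coordinate. Negation reverses the sign, and $\pm\neg$ is both Skeleton and SRA. The following is
the classical theorem to be transferred \cite{GoVa06,CoGoVa06}, in the formulation which is
also the premise of \cite{CPZ19}.

\begin{prop}[Classical theorem]\label{prop:classical}
Every inductive $\cL^\circ$-inequality has a first-order correspondent on $\cL^\circ$-frames,
and is canonical over BAEs.
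\end{prop}

\section{The GMT translations}\label{sec:gmt}

\subsection{Brief history}

The original GMT translation \cite{McTa48} puts a box in front of every variable, and this can
destroy the Sahlqvist shape. Gehrke, Nagahashi and Venema \cite{GeNaVe05} let an order-type
choose between a box and a diamond for each variable. In this way they transferred Sahlqvist
correspondence to distributive modal logic, but they did not find a similar reduction for
canonicity. After the results of \cite{CPZ19} described above, De Rudder and Palmigiano
\cite{DRPa21} developed a canonicity theory for operations with closed or open values. They used
it to transfer canonicity in arbitrary DLE-signatures for a subclass of the \emph{analytic}
inductive inequalities.

Several ingredients of our proof come from earlier work. The translation is that of
\cite{GeNaVe05}, written for an arbitrary signature. Lemma~\ref{lem:validity} and
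Proposition~\ref{prop:shape} have counterparts in \cite[Sections 4 and 6]{CPZ19}, and we keep the
route $\bbA,\bbB,\bbB^\delta,\bbA^\delta$ of that paper. Building a closure operator from a
finite sublattice is the device behind the finite model property argument of McKinsey and Tarski
\cite{McTa44}. Gluing finite approximations by an ultraproduct is standard in universal algebra.
Its closest use to ours is by Fornasiere and Moraschini \cite[Section 2]{FoMo22}, who embed
locally finite subreducts of Heyting algebras into ultraproducts of finite Heyting algebras, on
the way to a Sahlqvist theorem for fragments of intuitionistic logic.

DLEs need not be locally finite. The step which is new, as far as we know, is
Proposition~\ref{prop:companion}, where only the two added modalities are approximated and the
operations of $\cL$ are left intact.

\subsection{Semantic analysis}

For $\epsilon$ as in Definition~\ref{def:ind}, the translation $\te\colon\cL\to\cL^\circ$
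commutes with $\bot,\top,\wedge,\vee$ and satisfies
\[
\te(p):=\begin{cases}\Box p&\text{if }\epsilon(p)=1,\\
\Diamond p&\text{if }\epsilon(p)=\partial,\end{cases}
\qquad
\te(h(\ov\phi)):=h^\circ\big(\ov{\te(\phi)}^{\,\epsilon_h}\big)\quad(h\in\cF\cup\cG).
\]
Every BAE $\bbB$ gives a DLE $\bbB^\flat$ on the same lattice, with
$h(\ov b):=h^\circ(\ov b^{\,\epsilon_h})$. Away from the variables, $\te$ merely writes out this
definition. Hence, for each valuation $U$ in $\bbB$ and each $\cL$-formula $\chi$,
\begin{equation}\label{eq:subst}
\val{\te(\chi)}^{\bbB}_U=\val{\chi}^{\bbB^\flat}_{U_\epsilon},
\qquad\text{where } U_\epsilon(p):=\val{\te(p)}^{\bbB}_U\in\{\Box U(p),\Diamond U(p)\}.
\end{equation}

\begin{definition}
An embedding of DLEs $e\colon\bbA\to\bbB^\flat$ is \emph{persistent} if
$\Box e(a)=e(a)=\Diamond e(a)$ for all $a\in\bbA$.
\end{definition}

\begin{lemma}\label{lem:validity}
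Let $e\colon\bbA\to\bbB^\flat$ be an embedding of DLEs.
\begin{itemize}
\item[(a)] If all values of $\Box$ and $\Diamond$ lie in $e[\bbA]$, then
$\bbA\models\phi\leq\psi$ implies $\bbB\models\te(\phi)\leq\te(\psi)$.
\item[(b)] If $e$ is persistent, then $\bbB\models\te(\phi)\leq\te(\psi)$ implies
$\bbA\models\phi\leq\psi$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $U$ and $V$ are valuations in $\bbB$ and $\bbA$ with $U_\epsilon=e\circ V$. By
\eqref{eq:subst}, $\val{\te(\chi)}_U=e(\val{\chi}_V)$ for every $\chi$. So $\phi\leq\psi$ holds
under $V$ iff its translation holds under $U$. In case (a) every $U$ has such a $V$, since
$U_\epsilon$ takes its values in $e[\bbA]$. In case (b) every $V$ has such a $U$, namely
$e\circ V$.
\end{proof}

All the BAEs that we need are built from the following ones. Given an $\cL$-frame $\bbF$ and
\emph{any} preorder $\preceq$ on its universe $W$, let $\bbF_\preceq$ be the $\cL^\circ$-frame on
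$W$ with the relations $R_f,R_g$ of $\bbF$, and with $R_\Box:={\preceq}$ and
$R_\Diamond:={\succeq}$. Then:
\begin{itemize}
\item[(F1)] $\bbF^+$ is a subalgebra of $(\bbF_\preceq^+)^\flat$;
\item[(F2)] in $\bbF_\preceq^+$, every value of $\Box$ or $\Diamond$ is a $\preceq$-up-set, and
every $\preceq$-up-set is fixed by both.
\end{itemize}
Indeed, (F1) holds because in both algebras $h$ is given by the same formula, in which $\preceq$
does not occur. For (F2), note that $\Box X$ is the largest $\preceq$-up-set contained in $X$,
and $\Diamond X$ is the least one containing $X$.

\section{Correspondence via translation}\label{sec:corr}

We first check that the classical theorem applies to the translated inequalities.

\begin{prop}\label{prop:shape}
An $\cL$-inequality $\phi\leq\psi$ is $(\Omega,\epsilon)$-inductive iff
$\te(\phi)\leq\te(\psi)$ is.
\end{prop}

\begin{proof}
The translation changes the signed trees in three ways. It renames $h$ as $h^\circ$, it inserts
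$\neg$ between $h$ and its $i$th argument when $\epsilon_h(i)=\partial$, and it inserts $\Box$ or
$\Diamond$ directly above each variable. A sign reversal formerly made by $h$ is now made by
$\neg$, so all old nodes keep their signs and their classification. In particular, the critical
leaves are unchanged.

Consider the branch from a critical leaf, with its segments $P_1$ and $P_2$. The modality
inserted above the leaf is $+\Box$ or $-\Diamond$. It is an SRA node, and we add it to $P_1$. Each
inserted negation is both SRA and Skeleton, and we add it to the segment containing its parent.
This gives condition (1) of Definition~\ref{def:ind}. No SRR node has been added, and the subtrees
off the branch have the same signed leaves as before, so condition (2) is retained. For the
converse, delete the inserted nodes from the two segments.
\end{proof}

\begin{theorem}[Correspondence via translation]\label{thm:corr}
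Every $(\Omega,\epsilon)$-inductive $\cL$-inequality $\phi\leq\psi$ has a first-order
correspondent on $\cL$-frames. It is obtained from the classical correspondent of
$\te(\phi)\leq\te(\psi)$ by reading $R_\Box$ as $\leq$ and $R_\Diamond$ as $\geq$.
\end{theorem}

\begin{proof}
By Propositions~\ref{prop:shape} and~\ref{prop:classical}, $\te(\phi)\leq\te(\psi)$ has a
first-order correspondent $\alpha$. Let $\bbF$ be an $\cL$-frame with order $\leq$. By (F1) and
(F2), the inclusion of $\bbF^+$ in $(\bbF_\leq^+)^\flat$ satisfies both hypotheses of
Lemma~\ref{lem:validity}. Hence
\[
\bbF^+\models\phi\leq\psi\quad\text{iff}\quad
\bbF_\leq^+\models\te(\phi)\leq\te(\psi)\quad\text{iff}\quad
\bbF_\leq\models\alpha.\qedhere
\]
\end{proof}

\section{Canonicity via translation}\label{sec:can}

\subsection{Canonicity transfer to inductive DLE-inequalities}

The next proposition is the heart of the proof. The hypothesis of Lemma~\ref{lem:validity}(a)
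will hold in each factor of a reduced product, and that of Lemma~\ref{lem:validity}(b) will hold
in the reduced product itself.

\begin{prop}\label{prop:companion}
For every nontrivial DLE $\bbA$ there are a BAE $\bbB$ and a persistent embedding
$e\colon\bbA\to\bbB^\flat$ such that, for all $\epsilon$ and all $\cL$-inequalities
$\phi\leq\psi$,
\[
\bbA\models\phi\leq\psi\quad\text{implies}\quad\bbB\models\te(\phi)\leq\te(\psi).
\]
\end{prop}

\begin{proof}
By (E1) we may take $\bbA$ to be a subalgebra of $\bbF^+$, for an $\cL$-frame $\bbF$ with
universe $W$. For each finite $S\subseteq\bbA$, define a preorder on $W$ by
\[
w\preceq_S v\quad\text{iff}\quad\text{every $a\in S$ which contains $w$ also contains $v$},
\]
and let $\bbB_S:=\bbF_{\preceq_S}^+$. By (F1), $\bbA$ is a subalgebra of $\bbB_S^\flat$.

The $\preceq_S$-up-set generated by a point $w$ is $\bigcap\{a\in S\mid w\in a\}$, the empty
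intersection being $W$. These sets belong to $\bbA$, and there are finitely many of them. Every
$\preceq_S$-up-set is a union of such sets, and so belongs to $\bbA$. By (F2) and
Lemma~\ref{lem:validity}(a),
\begin{equation}\label{eq:factor}
\bbA\models\phi\leq\psi\quad\text{implies}\quad\bbB_S\models\te(\phi)\leq\te(\psi).
\end{equation}
Moreover, each member of $S$ is a $\preceq_S$-up-set, so (F2) gives
\begin{equation}\label{eq:fix}
\Box a=a=\Diamond a\ \text{ in }\bbB_S\qquad\text{whenever } a\in S.
\end{equation}

On $\prod_S\bbB_S$, put $x\sim y$ if there is a finite $S_0\subseteq\bbA$ such that $x_S=y_S$ for
all finite $S\supseteq S_0$. This is a congruence, because the finite subsets of $\bbA$ are
closed under finite unions. Let
\[
\bbB:=\Big(\prod\nolimits_S\bbB_S\Big)\big/{\sim},
\]
and let $e(a)$ be the class of the constant family with value $a$. Products and quotients
preserve equations, hence also inequalities. So $\bbB$ is a BAE, and the required implication
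follows from \eqref{eq:factor}. The map $e$ is a homomorphism into $\bbB^\flat$, since $\bbA$ is a
subalgebra of each $\bbB_S^\flat$. It is injective, since distinct constant families differ at
every index. It is persistent by \eqref{eq:fix}, taking $S_0=\{a\}$.
\end{proof}

It remains to pass to the canonical extensions. The following lemma is an instance of the known
fact that canonical extension preserves embeddings \cite{GeJo94,GeHa01}, applied to $\bbA$
expanded by two copies of the identity map. We include the proof.

\begin{lemma}\label{lem:lift}
If $e\colon\bbA\to\bbB^\flat$ is a persistent embedding, then so is
$e^\delta\colon\bbA^\delta\to(\bbB^\delta)^\flat$.
\end{lemma}

\begin{proof}
By (E3), $e^\delta$ is a complete lattice embedding. For an order-type $\eta$ of length $n$,
define $j\colon(\bbA^\delta)^\eta\to(\bbB^\delta)^n$ by $j(\ov u):=\ov{e^\delta(u)}^{\,\eta}$.
This map is a product of complete lattice homomorphisms, and sends $\bbA^\eta$ into $\bbB^n$.
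Suppose that $s\colon\bbA^\eta\to\bbA$ and $t\colon\bbB^n\to\bbB$ preserve finite joins in each
coordinate, and that $t\circ j=e\circ s$ on $\bbA^\eta$. We claim that
$t^\sigma\circ j=e^\delta\circ s^\sigma$.

By (E2), both sides preserve arbitrary joins in each coordinate. By denseness it is therefore
enough to compare them at a closed element $\ov k$ of $(\bbA^\eta)^\delta$. Let $M$ be the filter
of elements of $\bbA^\eta$ above $\ov k$. Then $j(\ov k)=\bigwedge j[M]$ is closed. By
compactness, every element of $\bbB^n$ above $j(\ov k)$ lies above $j(\ov a)$ for some
$\ov a\in M$. Hence
\[
t^\sigma(j(\ov k))=\bigwedge_{\ov a\in M}t(j(\ov a))=\bigwedge_{\ov a\in M}e(s(\ov a))
=e^\delta(s^\sigma(\ov k)),
\]
which proves the claim.

Taking $(s,t)=(f,f^\circ)$ shows that $e^\delta$ preserves each $f\in\cF$. Taking
$(s,t)=(\mathrm{id},\Diamond)$ gives $\Diamond^\sigma\circ e^\delta=e^\delta$, since
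$\mathrm{id}^\sigma=\mathrm{id}$ by denseness. The order-dual claim, for meets and
$\pi$-extensions, applies in the same way to $(g,g^\circ)$ and $(\mathrm{id},\Box)$.
\end{proof}

\begin{theorem}[Canonicity via translation]\label{thm:can}
Let $\phi\leq\psi$ be any $\cL$-inequality. If $\te(\phi)\leq\te(\psi)$ is canonical over BAEs for
some $\epsilon$, then $\phi\leq\psi$ is canonical over DLEs. In particular, the classical
canonicity theorem transfers to all inductive $\cL$-inequalities, over arbitrary DLEs and hence
over bHAEs.
\end{theorem}

\begin{proof}
Let $\bbA\models\phi\leq\psi$. A trivial algebra is its own canonical extension, so assume that
$\bbA$ is nontrivial, and take $\bbB$ and $e$ from Proposition~\ref{prop:companion}. Then
$\te(\phi)\leq\te(\psi)$ is valid in $\bbB$, and so by assumption in $\bbB^\delta$. By
Lemma~\ref{lem:lift}, $e^\delta$ is a persistent embedding, and Lemma~\ref{lem:validity}(b)
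yields $\bbA^\delta\models\phi\leq\psi$. Schematically:
\[
\begin{array}{ccc}
\bbA\models\phi\leq\psi & & \bbA^\delta\models\phi\leq\psi\\[2pt]
\Downarrow & & \Uparrow\\[2pt]
\bbB\models\te(\phi)\leq\te(\psi) & \Longrightarrow & \bbB^\delta\models\te(\phi)\leq\te(\psi).
\end{array}
\]
If $\phi\leq\psi$ is $(\Omega,\epsilon)$-inductive, the assumption holds by
Propositions~\ref{prop:shape} and~\ref{prop:classical}.
\end{proof}

\subsection{Comparison with the earlier transfers}

Nothing in this subsection is needed for the proofs above.

\begin{remark}
Suppose that a single embedding satisfies both hypotheses of Lemma~\ref{lem:validity}, as the
embedding used for canonicity in \cite{CPZ19} does. Identify $\bbA$ with its image, and for
$a,b\in\bbA$ put $d:=\Box(\neg a\vee b)\in\bbA$. Then
$a\wedge d=\Box a\wedge d=\Box(a\wedge b)=a\wedge b\leq b$. If $c\in\bbA$ and $a\wedge c\leq b$,
then $c=\Box c\leq d$. So $d$ is the Heyting implication $a\to b$, and dually
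$\Diamond(\neg a\wedge b)$ is a co-implication. This accounts for the restriction to bHAEs in
\cite{CPZ19}. In Proposition~\ref{prop:companion}, the values of $\Box$ and $\Diamond$ in $\bbB$
need not lie in $e[\bbA]$. The reduced product retains the translated inequalities without
retaining the property which made them valid in the factors.
\end{remark}

\begin{remark}
The translation in \cite{CPZ19} also writes $\Diamond$ before each $f^\circ$ and $\Box$ before
each $g^\circ$. On $\bbF_\leq$ these extra modalities are applied only to up-sets and have no
effect, so the two translations give equivalent correspondents on $\cL$-frames. In $\bbB_S$ they
could change the values of compound formulas, which is why we follow \cite{GeNaVe05} in omitting
them. No interaction axioms between $\Box,\Diamond$ and the connectives $h^\circ$ are assumed.
\end{remark}

\begin{example}
Let $\cF=\{f\}$ and $\cG=\{g\}$, both unary and order-preserving, as in positive modal logic. The
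inequality $g(f(p))\leq f(p)$ is inductive for $\epsilon(p)=\partial$. Theorem~\ref{thm:can}
derives its canonicity from that of the classical inequality
$g^\circ f^\circ\Diamond p\leq f^\circ\Diamond p$. The canonicity transfer of \cite{CPZ19} does
not apply, since the algebras need not be bi-Heyting. Nor does that of \cite{DRPa21}: analyticity
requires condition (1) of Definition~\ref{def:ind} on every branch, and it fails on the left-hand
side.
\end{example}

\section{Conclusions and further directions}\label{sec:concl}

\subsection*{Contributions}
Theorems~\ref{thm:corr} and~\ref{thm:can} contain both transfer theorems of \cite{CPZ19}. The
proof of correspondence is essentially the known one, reduced to the substitution identity
\eqref{eq:subst}. The main simplification concerns canonicity, where one reduced product replaces
the construction and the lifting of the adjoints. The same step extends the transfer to all
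inductive inequalities over DLEs, including expansions of Heyting and co-Heyting algebras. In
particular, the strengthening of the classical canonicity theorem proposed in
\cite[Section 7.2]{CPZ19} is not needed for this purpose.

\subsection*{Further directions}
Distributivity is used to represent $\bbA$ as a lattice of sets, in which a finite subset
generates a finite sublattice. Both properties fail for general lattices. We do not know whether
an approximation of this kind transfers canonicity to non-distributive lattice expansions.

\end{document}
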